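\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sib}{Sib}
\DeclareMathOperator{\ord}{ord}

\title{free subgroups in groups of algebraic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the Tits alternative for every group of algebraic germs of diffeomorphisms of $(\CC,0)$ that has infinitely many elements of bounded degree: such a group is metabelian or contains a nonabelian free group. This covers all uncountable groups and all groups containing a M\"obius map of infinite order, and it gives a corresponding result for Nash diffeomorphisms of the circle. The main tool is a ping-pong lemma for correspondences between curves whose hypotheses are finitely many algebraic conditions. With it we show that an algebraic family of germs either comes from the affine group or produces free groups on a Zariski open set of parameters.
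\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
By a theorem of Tits \cite{Tits}, a linear group in characteristic zero is virtually solvable or contains a nonabelian free group. It is an open problem whether the same holds in the group $\Diff(\CC,0)$ of germs of holomorphic diffeomorphisms, which contains the holonomy groups of codimension one holomorphic foliations; see \cite[Problem 6.1]{CD}. By work of Margulis \cite{Margulis}, a positive answer would also give the alternative for real-analytic diffeomorphisms of the circle. The classical ping-pong argument is hard to apply here, since the domain on which a word in two germs is defined shrinks as the word gets longer.

Known free subgroups are mostly either generic, as in \cite{MRR}, or built from special functions. White \cite{White} answered a question of Friedman by showing that $x+1$ and $x^p$ generate a free group when $p$ is an odd prime. This was extended to positive rational powers by Cohen \cite{Cohen}, and to more general powers and the exponential by Panazzolo \cite{Panazzolo}. After a change of variable, White's theorem gives free groups of germs, such as the one generated by $z/(1+z)$ and $z/(1+z^3)^{1/3}$; see \cite[\S1]{CD}. There is also an alternative for semigroups of rational functions \cite{BHPT}, but it produces free semigroups and does not address words containing inverses. In this paper we look for free subgroups of a given group of algebraic functions, with no assumption on the form of those functions.

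Let $\cA\subset\Diff(\CC,0)$ be the group of \textbf{\emph{algebraic germs}}. Its elements are the series $f=a_1z+a_2z^2+\cdots\in\CC[[z]]$ with $a_1\neq0$ that are algebraic over $\CC(z)$, and its operation is composition. The \textbf{\emph{degree}} of $f\in\cA$ is
\[
\deg(f)=\max\big\{[\CC(z,f):\CC(z)],\ [\CC(z,f):\CC(f)]\big\}.
\]
The germs of degree one are the M\"obius maps fixing $0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a subgroup of $\cA$ such that $\{f\in G:\deg(f)\leq D\}$ is infinite for some $D$. Then $G$ is metabelian or contains a free group of rank two. In particular, this alternative holds in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $G$ is uncountable.
\item[\textup{(2)}] $G$ contains a M\"obius map of infinite order.
\item[\textup{(3)}] $G$ contains an element $f$ of infinite order such that $\psi\circ f=\mu\circ\psi$ for some M\"obius map $\mu$ and some nonconstant algebraic $\psi\in\CC((z))$.
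\end{enumerate}
\end{thm}

\begin{remark}
To our knowledge all three cases are new, even for the two-generator groups $\langle 2z,g\rangle$ and $\langle z/(1+z),g\rangle$ with $g\in\cA$ arbitrary.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is a partial answer to \cite[Problem 6.1]{CD}. It says nothing about transcendental germs or germs in several variables. Within $\cA$ it leaves open the groups having only finitely many elements of each degree, and we do not know whether the alternative holds for all of those.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement about families. An \textbf{\emph{algebraic family}} over an irreducible affine complex variety $T$ is a series $g=a_1z+a_2z^2+\cdots\in\cO(T)[[z]]$, with $a_1$ a unit, that is algebraic over $\CC(T)(z)$. We write $g_t$ for its specialization at $t\in T$. For a Laurent series $\xi\in\CC((z))$ with a pole at $0$, let $\Aff(\xi)$ be the group of formal diffeomorphisms $f$ such that $\xi\circ f\in\CC\xi+\CC$.

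\begin{thm}\label{thm:family}
Let $g$ be an algebraic family over $T$. Put $S=T\times T$, and for $s=(t,t')\in S$ put $h_s=g_{t'}^{-1}\circ g_t$. Then one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] There is a $\xi$ such that $h_s\in\Aff(\xi)$ for all $s\in S$.
\item[\textup{(2)}] There is a nonempty Zariski open set $U\subseteq S^3$ such that $h_{s_3}^{-1}\circ h_{s_1}$ and $h_{s_3}^{-1}\circ h_{s_2}$ freely generate a free group for all $(s_1,s_2,s_3)\in U$.
\end{enumerate}
\end{thm}

\begin{remark}
The openness of $U$ is what allows us to treat countable groups. Freeness at the generic point alone would leave countably many exceptional subvarieties, one for each word, and these could contain all the parameters belonging to $G$. For matrices the exceptions really are dense: the non-free pairs are Zariski dense in $\mathrm{SL}_2(\CC)^2$, because the elements of finite order are.
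\end{remark}

\begin{remark}
Theorem \ref{thm:family} is related to Hrushovski's group configuration and to the composition lemma of Elekes and Szab\'o \cite{ES}, which also recognize when a family of correspondences comes from an algebraic group. In those results the other possibility is growth of dimension under composition. The idea of proving freeness through the fields generated by the partial compositions of a word goes back to White \cite{White} and is used in \cite{Cohen,Panazzolo}. Detecting the growth of such fields by a newly ramified place is familiar from the Galois theory of iterates; see, for instance, \cite{Odoni}.
\end{remark}

Theorem \ref{thm:main} has two consequences over the real numbers. Recall that a Nash diffeomorphism of the circle $\PP^1(\mathbb{R})$ is a real-analytic diffeomorphism whose graph lies in an algebraic curve. Degrees are defined as before.

\begin{cor}\label{cor:real}
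Let $G$ be either a group of Nash diffeomorphisms of the circle, or a group of germs at $+\infty$ of real algebraic functions tending to $+\infty$. If $G$ has infinitely many elements of bounded degree, then $G$ is virtually solvable or contains a free group of rank two.
\end{cor}
\begin{proof}
Assume that $G$ contains no free group of rank two. The degree is submultiplicative and invariant under inversion. So if a coset of a subgroup $H\leq G$ has infinitely many elements of bounded degree, then so does $H$.

In the first case we may assume that $G$ preserves orientation. By Margulis \cite{Margulis}, a group of circle homeomorphisms with no nonabelian free subgroup preserves a probability measure. If this measure has an atom, then a subgroup of finite index fixes a point. By analyticity this subgroup embeds in $\cA$, so it is metabelian by Theorem \ref{thm:main}. If there is no atom, then the support is infinite. The rotation number is a homomorphism on $G$ because there is an invariant measure, and its kernel fixes the support pointwise. The kernel is trivial by analyticity, so $G$ is abelian.

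In the second case each element has a Puiseux expansion $ax^r(1+\sum_{j\geq1}c_jx^{-j/m})$ with $a,r>0$, where $m$ and the height of the rational number $r$ are bounded in terms of the degree. The map $f\mapsto r$ is a homomorphism to $\mathbb{Q}_{>0}^{\times}$, so its kernel $G_0$ contains an infinite set of bounded degree. Let $H$ be generated by this set and finitely many other elements of $G_0$. For a suitable $m$, the map $f\mapsto f(z^{-m})^{-1/m}$ embeds $H$ in $\cA$ and multiplies degrees by at most $m$. Hence every such $H$ is metabelian. Therefore $G_0$ is metabelian and $G$ is solvable.
\end{proof}

In the setting of White's theorem, our ping-pong lemma also gives explicit generators. Write $\tau_a(z)=z/(1+az)$, which is the translation by $a$ in the coordinate $1/z$.

\begin{prop}\label{prop:translations}
Let $\varphi\in\cA$, and suppose that neither $\varphi$ nor $\varphi^{-1}$ is a rational function. Then there is a finite set $Z\subset\CC$ such that
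\[
(\varphi^{-1}\tau_{b_m}\varphi)\,\tau_{a_m}\cdots(\varphi^{-1}\tau_{b_1}\varphi)\,\tau_{a_1}\neq\id
\]
for all $m\geq1$ and all $a_i,b_i\in\CC\setminus Z$. In particular, $\tau_a$ and $\varphi^{-1}\tau_a\varphi$ freely generate a free group whenever $|a|$ is sufficiently large.
\end{prop}

The paper is arranged as follows. Section \ref{sec:prelim} introduces correspondences, describes the strategy, and places germs of bounded degree in families. Section \ref{sec:pingpong} contains the ping-pong lemma and the proof of Proposition \ref{prop:translations}. We prove Theorem \ref{thm:family} in Section \ref{sec:families} and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Germs and Correspondences}\label{sec:prelim}
\subsection{Preliminaries}
Let $k$ be an algebraically closed field of characteristic zero, and let $X$ and $Y$ be smooth irreducible projective curves over $k$. A \emph{correspondence} from $X$ to $Y$ is an integral curve $\Gamma\subset X\times Y$ that maps onto both factors. The degrees of the two projections are the \emph{degrees} of $\Gamma$. We write $\widetilde{\Gamma}$ for the normalization, $\Gamma^{\mathrm t}\subset Y\times X$ for the transpose, and
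\[
\Gamma(x)=\{y\in Y:(x,y)\in\Gamma\}.
\]

Let $d$ be the degree of $\Gamma\to X$. We call $x\in X$ \emph{regular} for $\Gamma$ if $\Gamma(x)$ has $d$ elements. The regular points form a cofinite set $X^{\circ}\subseteq X$. The preimage $\Gamma^{\circ}$ of $X^{\circ}$ in $\widetilde{\Gamma}$ is finite \'etale over $X^\circ$, and each of its fibers injects into $Y$.

The \emph{sibling curve} $\Sib(\Gamma)\subset Y\times Y$ is the closure of the set of pairs of distinct points lying in a common $\Gamma(x)$ with $x$ regular. Equivalently, it is the closure of the image of the complement of the diagonal in $\Gamma^{\circ}\times_{X^{\circ}}\Gamma^{\circ}$. It is a finite union of irreducible curves, and it is empty if $d=1$.

We will also need that $\Aff(\xi)$ has derived length at most three. Indeed, sending $f$ to the affine map $\mu$ with $\xi\circ f=\mu\circ\xi$ is a homomorphism to the affine group of the line. In a formal coordinate $u$ with $\xi=u^{-m}$, its kernel consists of the maps $u\mapsto\zeta u$ with $\zeta^m=1$.

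\subsection{Strategy Sketch}
The partial compositions of a word of length $n$ give algebraic functions $x_0,\dots,x_n$, with each consecutive pair lying on one of finitely many correspondences. If the word is trivial, then $x_n=x_0$. To rule this out we look for a place at which $x_0$ is ramified over $x_1$ while $x_2,\dots,x_n$ are not. We start at a branch point of the first correspondence and choose values for $x_2,x_3,\dots$ in turn, always avoiding the irregular points of the next correspondence.

The difficulty is that compositions of correspondences can be reducible, so we do not know which of the possible values of $x_{j+1}$ are available. However, the statement for shorter words shows that at least \emph{two} are available. It is therefore enough that at most one possible value is bad, and this is a condition on pairs of consecutive letters only.

For two independent members of a family, the condition can fail only because of a part of the correspondence that does not depend on the parameter. We remove that part by changing the curves. If nothing is left, then the family comes from the affine group.

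\subsection{Germs of Bounded Degree}
The hypothesis of Theorem \ref{thm:main} is used only through the next lemma.

\begin{lem}\label{lem:bounded}
Let $\mathcal{E}\subset\cA$ be an infinite set of germs of degree at most $D$. Then there is an algebraic family $g$ over some $T$ such that $\{t\in T:g_t\in\mathcal{E}\}$ is Zariski dense in $T$ and infinitely many elements of $\mathcal{E}$ have the form $g_t$.
\end{lem}
\begin{proof}
Each $f\in\mathcal{E}$ satisfies $\Phi_f(z,f)=0$ for an irreducible polynomial $\Phi_f(z,w)$ of degree at most $D$ in each variable. The resultant of $\Phi_f$ and $\partial_w\Phi_f$ with respect to $w$ is a nonzero polynomial in $z$ of degree at most $2D^2$, and it lies in the ideal that they generate. Hence $r=\ord_z(\partial_w\Phi_f)(z,f)$ is at most $2D^2$. After passing to an infinite subset of $\mathcal{E}$, we may assume that $r$ does not depend on $f$.

Let $V$ be the affine algebraic set of pairs $(\Phi,p)$, where $\Phi$ has degree at most $D$ in each variable, $p=a_1z+\dots+a_{2r+1}z^{2r+1}$, and
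\[
a_1\neq0,\qquad \ord_z(\partial_w\Phi)(z,p)=r,\qquad \ord_z\Phi(z,p)\geq 2r+2.
\]
After division by $z^{2r+1}$, the equation $\Phi(z,p+z^{r+1}v)=0$ takes the form
\[
z\,\alpha(z)+\beta(z)\,v+z\,v^2\,\gamma(z,v)=0,
\]
where $\alpha,\beta,\gamma$ are polynomials over $\cO(V)$ and $\beta(0)$ is a unit. This equation has a unique solution $v\in z\cO(V)[[z]]$, and the solution remains unique at each point of $V$. Put $g=p+z^{r+1}v$.

For $f\in\mathcal{E}$ the pair $(\Phi_f,\ f\bmod z^{2r+2})$ is a point of $V$, and by uniqueness $g$ specializes to $f$ there. Let $T$ be an irreducible component of the Zariski closure of these points that contains infinitely many of them. The restriction of $g$ to $T$ has the required properties.
\end{proof}

\section{A Ping-Pong Lemma for Correspondences}\label{sec:pingpong}
\subsection{Admissible Pairs}
In this subsection $k$ is any algebraically closed field of characteristic zero.

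\begin{defin}
A \emph{marked correspondence} from $X$ to $Y$ is a triple $\gamma=(\Gamma,R,R')$ of the following kind. The correspondence $\Gamma\subset X\times Y$ has both degrees at least two, the finite set $R\subset X$ contains every point that is not regular for $\Gamma$, and the finite set $R'\subset Y$ contains every point that is not regular for $\Gamma^{\mathrm t}$. We put $\gamma^{\mathrm t}=(\Gamma^{\mathrm t},R',R)$.
\end{defin}

\begin{defin}
Let $\gamma_1=(\Gamma_1,R_1,R_1')$ and $\gamma_2=(\Gamma_2,R_2,R_2')$ be marked correspondences from $X_0$ to $X_1$ and from $X_1$ to $X_2$. We say that $\gamma_1$ \emph{feeds} $\gamma_2$ if the following hold:
\begin{enumerate}
\item[(P1)] For every $x\in X_0\setminus R_1$, at most one point of $\Gamma_1(x)$ lies in $R_2$.
\item[(P2)] The cover $\widetilde{\Gamma}_1\to X_1$ has a branch point outside $R_2$.
\end{enumerate}
The pair $(\gamma_1,\gamma_2)$ is \emph{admissible} if $\gamma_1$ feeds $\gamma_2$ and $\gamma_2^{\mathrm t}$ feeds $\gamma_1^{\mathrm t}$.
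\end{defin}

If $x$ is a point of a curve with values in an extension of $k$, then $k(x)$ denotes its field of definition.

\begin{lem}[Ping-pong]\label{lem:pingpong}
Let $n\geq1$, and for $1\leq i\leq n$ let $\gamma_i=(\Gamma_i,R_i,R_i')$ be a marked correspondence from $X_{i-1}$ to $X_i$. Assume that $(\gamma_i,\gamma_{i+1})$ is admissible for all $i<n$. Let $L$ be an extension field of $k$, and let $x_i\in X_i(L)\setminus X_i(k)$, for $0\leq i\leq n$, be points with $(x_{i-1},x_i)\in\Gamma_i(L)$ for all $i\geq1$. Then
\[
k(x_0)\not\subseteq k(x_1,\dots,x_n).
\]
\end{lem}
\begin{proof}
We use induction on $n$. Each pair $(x_{i-1},x_i)$ is a generic point of $\Gamma_i$, so the case $n=1$ holds because $\Gamma_1\to X_1$ has degree at least two.

Let $n\geq2$ and put $M_j=k(x_0,\dots,x_j)$. For $1\leq j\leq n-1$, the reversed sequence $x_j,\dots,x_0$ satisfies the hypotheses with respect to $\gamma_j^{\mathrm t},\dots,\gamma_1^{\mathrm t}$. The induction hypothesis therefore gives
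\begin{equation}\label{eq:two}
[M_j:M_{j-1}]\geq2\qquad\text{for }1\leq j\leq n-1.
\end{equation}

By (P2), there is a point of $\widetilde{\Gamma}_1$ with ramification index $e\geq2$ over $X_1$ whose image is not in $R_2$. Choose a formal parameter $u$ at this point such that $u^e$ is a formal parameter on $X_1$. Completion gives a $k$-embedding $\iota_1\colon M_1\to k((u))$ with dense image. The point $\iota_1(x_1)$ is defined over $k((u^e))$. The point $\iota_1(x_0)$ is not, since $k((u^e))$ is not dense in $k((u))$.

We extend $\iota_1$ successively to embeddings $\iota_j\colon M_j\to k((u))$, for $j\leq n$, with two properties:
\begin{enumerate}
\item[(a)] the points $\iota_j(x_1),\dots,\iota_j(x_j)$ are defined over $k((u^e))$;
\item[(b)] if $j<n$, then the value of $\iota_j(x_j)$ at $u=0$ is not in $R_{j+1}$.
\end{enumerate}
Both hold for $j=1$. Suppose that $\iota_j$ has been constructed for some $j<n$, and let $c\notin R_{j+1}$ be the value of $\iota_j(x_j)$ at $u=0$. Then $c$ is regular for $\Gamma_{j+1}$. By Hensel's lemma, all points of $\Gamma_{j+1}(\iota_j(x_j))$ are defined over $k((u^e))$, and evaluation at $u=0$ maps them bijectively onto $\Gamma_{j+1}(c)$.

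There are $[M_{j+1}:M_j]$ extensions of $\iota_j$ to an embedding of $M_{j+1}$ into an algebraic closure of $k((u))$. They send $x_{j+1}$ to distinct points of $\Gamma_{j+1}(\iota_j(x_j))$. So all of them take values in $k((u))$ and satisfy (a). If $j+1=n$, we take any one of them. If $j+1<n$, then there are at least two by \eqref{eq:two}, and they give distinct points of $\Gamma_{j+1}(c)$. By (P1), at most one of these points lies in $R_{j+2}$. Hence some extension satisfies (b).

The embedding $\iota_n$ maps $k(x_1,\dots,x_n)$ into $k((u^e))$, but it does not map $k(x_0)$ into $k((u^e))$. This proves the lemma.
\end{proof}

\subsection{Translations}
As a first application, we check the hypotheses of Lemma \ref{lem:pingpong} directly for words in translations and a single algebraic function.

\begin{proof}[Proof of Proposition \ref{prop:translations}]
Let $\Gamma\subset\PP^1\times\PP^1$ be the Zariski closure of $(1/z,1/\varphi(z))$. Both of its degrees are at least two by assumption. Choose a marking $\gamma=(\Gamma,R,R')$ with $\Gamma^{\mathrm t}(\infty)\subseteq R$ and $\Gamma(\infty)\subseteq R'$. For $c\in\CC$, let $\gamma+c$ be obtained by translating $R'$ and the second coordinate of $\Gamma$ by $c$. Define $\gamma^{\mathrm t}+c$ in the same way.

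A connected cover of $\PP^1$ of degree at least two has at least two branch points. So the second projection $\widetilde{\Gamma}\to\PP^1$ has a branch point $\beta\neq\infty$. For any $a$, the pair $(\gamma+b,\ \gamma^{\mathrm t}+a)$ is admissible provided that, for both signs,
\begin{equation}\label{eq:translate}
\beta\pm b\notin R'\qquad\text{and}\qquad\#\big((\Gamma(x)\pm b)\cap R'\big)\leq1\quad\text{for all }x\notin R.
\end{equation}

Let $\Pi$ be the set of pairs of distinct points $y,y'$ that lie in a common $\Gamma(x)$ with $x\notin R$ and for which $y-y'$ is a difference of two finite points of $R'$. If $\Pi$ were infinite, then for some $c\neq0$ the curve $\Gamma$ would meet its translate by $(0,c)$ in infinitely many points, and so would equal it. This is impossible, because $\Gamma(x)$ is a nonempty finite subset of $\CC$ for $x\notin R$. Hence $\Pi$ is finite, and \eqref{eq:translate} holds for all but finitely many $b$. Applying the same argument to $\gamma^{\mathrm t}$, we see that for all but finitely many $a$ the pair $(\gamma^{\mathrm t}+a,\ \gamma+b)$ is admissible for every $b$. Let $Z$ consist of the exceptional values of $a$ and $b$.

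Given a word as in the statement, start from $x_0=1/\tau_{a_1}(z)$. The partial compositions give a sequence $x_0,\dots,x_{2m}$ in $\CC((z))$ along
\[
\gamma+b_1,\quad\gamma^{\mathrm t}+a_2,\quad\gamma+b_2,\quad\dots,\quad\gamma+b_m,\quad\gamma^{\mathrm t}+a_1.
\]
If the word were trivial we would have $x_{2m}=x_0$, contrary to Lemma \ref{lem:pingpong}.

For the last assertion, take $|a|$ so large that no nonzero integer multiple of $a$ lies in $Z$. Every nontrivial word in the two generators is conjugate to a word of the form just treated or to a nonzero power of one generator.
\end{proof}

\section{From Families to Free Groups}\label{sec:families}
Throughout this section $g$, $T$ and $S$ are as in Theorem \ref{thm:family}. Let $K=\CC(S)$, let $k$ be an algebraic closure of $K$, and let $h\in\cO(S)[[z]]$ be the algebraic family with specializations $h_s$. An \emph{arc} on a complex curve $X$ is a nonconstant point $\xi\in X(\CC[[z]])$.

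\subsection{Removing the Constant Part}
The curve traced by $(z,h(z))$ may begin or end with a correspondence that does not depend on $s$. Such a part cancels in $h_{s'}^{-1}\circ h_s$ or in $h_{s'}\circ h_s^{-1}$. The next result supplies curves on which no such part is left.

\begin{prop}\label{prop:model}
There are smooth irreducible projective complex curves $X$ and $Y$, with arcs $\xi$ on $X$ and $\eta$ on $Y$, such that the Zariski closure $\Gamma\subset X_k\times Y_k$ of $(\xi,\eta\circ h)$ is a correspondence with the following properties:
\begin{enumerate}
\item[\textup{(1)}] $\Gamma$ is defined over $K$, and its two degrees have a common value $d$.
\item[\textup{(2)}] If $d\geq2$, then each of the covers $\widetilde{\Gamma}\to X_k$ and $\widetilde{\Gamma}\to Y_k$ has a branch point that is not defined over $\CC$.
\item[\textup{(3)}] Neither $\Sib(\Gamma)$ nor $\Sib(\Gamma^{\mathrm t})$ contains a curve defined over $\CC$.
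\end{enumerate}
\end{prop}
\begin{proof}
Put $w=h(z)$, and let $\Omega$ be an algebraic closure of the subfield $k(z,w)$ of $k((z))$. This subfield is finite over both $k(z)$ and $k(w)$. Let $A$ and $B$ be the algebraic closures of $\CC(z)$ and $\CC(w)$ in $\Omega$. Each is linearly disjoint from $k$ over $\CC$.

\underline{Step 1: the curves.} Consider the groups
\[
P=\{\sigma\in\Aut(\Omega/k):\sigma A=A,\ \sigma B=B\}\qquad\text{and}\qquad P_1=\Gal(\Omega/k(z,w))\subseteq P.
\]
Let $N_A$ and $N_B$ be the kernels of the actions of $P$ on $A$ and on $B$. They are normal in $P$, so
\[
Q=P_1N_AN_B
\]
is a subgroup of $P$. Since $N_A\subseteq\Gal(\Omega/k(z))$, the index $[N_A:N_A\cap P_1]$ is finite. The same holds for $N_B$. Hence $[Q:P_1]$ is finite. Define the fixed fields
\[
E=A^Q\qquad\text{and}\qquad F=B^Q.
\]

We claim that $E$ is a function field in one variable over $\CC$ and that
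\begin{equation}\label{eq:onto}
Q|_A=\Gal(A/E).
\end{equation}
We have $P_1|_A=\Gal(A/A_1)$, where $A_1=A\cap k(z,w)$, and $A_1$ is finite over $\CC(z)$ by linear disjointness. The field $A_1$ has finitely many images under $Q$. Their compositum $A_2$ is a function field in one variable, and $Q$ acts on it through a finite group. By Artin's theorem, $A_2/E$ is a finite Galois extension with this group. Moreover, $Q|_A$ contains $\Gal(A/A_2)$. This proves the claim, and the same argument applies to $F\subset B$.

Let $X$ and $Y$ be the curves with function fields $E$ and $F$, and let $x\in X(\Omega)$ and $y\in Y(\Omega)$ be their tautological points. Let $\Gamma$ be the closure of $(x,y)$ over $k$. It is a correspondence with function field $kEF$.

\underline{Step 2: the arcs.} Since $P_1\subseteq Q$, both $E$ and $F$ lie in $k(z,w)\subset k((z))$. An element of $k((z))$ that is algebraic over $\CC(z)$ has a finite orbit under the action of $\Aut(k/\CC)$ on coefficients, so it lies in $\CC((z))$. Thus $E\subset\CC((z))$, and $x$ is an arc $\xi$. Because $k((z))=k((w))$, we also have $F\subset\CC((w))$. So $y=\eta\circ h$ for an arc $\eta$. The point $(x,y)$ is defined over $K((z))$, which is a regular extension of $K$. Therefore $\Gamma$ is defined over $K$.

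\underline{Step 3: the degrees.} Let $\rho$ be an automorphism of $k$ extending the involution of $K$ that exchanges the two factors of $S=T\times T$. Applying $\rho$ to the coefficients of $h$ gives the compositional inverse of $h$. Hence the automorphism
\[
\phi(z)\longmapsto\phi^{\rho}(h(z))
\]
of $k((z))$ fixes $\CC$, preserves $k$, and exchanges $z$ and $w$. Extend its restriction to $k(z,w)$ to an automorphism of $\Omega$. This automorphism exchanges $A$ and $B$. Conjugation by it preserves $P_1$ and exchanges $N_A$ and $N_B$, so it preserves $Q$. The automorphism therefore exchanges $E$ and $F$, and $[kEF:kE]=[kEF:kF]$. This completes the proof of (1).

\underline{Step 4: branch points and siblings.} If $\sigma\in P$ fixes $E$ pointwise, then by \eqref{eq:onto} it agrees on $A$ with an element of $Q$. So $\sigma\in QN_A=Q$. Also, every element of $\Gal(\Omega/kEF)$ lies in $P$, since $A$ and $B$ are the algebraic closures of $E$ and $F$ in $\Omega$. Hence
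\begin{equation}\label{eq:Q}
P\cap\Gal(\Omega/kE)=Q=\Gal(\Omega/kEF).
\end{equation}
In particular, $A\cap kEF=A^Q=E$.

Suppose that all branch points of $\widetilde{\Gamma}\to X_k$ lie in $X(\CC)$. In characteristic zero, the finite \'etale covers of a smooth curve, proper or not, are unchanged by an extension of algebraically closed base fields \cite[Exp.~XIII]{SGA1}. So the cover is defined over $\CC$. That is, $kEF=kE'$ for a subfield $E'$ finite over $E$. Then $E'\subseteq A\cap kEF=E$, and so $d=1$. The same argument applies to $Y$, which proves (2).

Every component of $\Sib(\Gamma)$ is the closure over $k$ of a point $(y,\sigma y)$ with $\sigma\in\Gal(\Omega/kE)$ and $\sigma y\neq y$. If such a component is defined over $\CC$, then $\sigma y$ is algebraic over $\CC(y)=F$. Hence $\sigma B=B$. We also have $\sigma A=A$, because $\sigma$ fixes $E$. So $\sigma\in P$, and \eqref{eq:Q} gives $\sigma y=y$, a contradiction. The same argument applies to $\Gamma^{\mathrm t}$, which proves (3).
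\end{proof}

\subsection{The Dichotomy for Families}
We keep the notation of Proposition \ref{prop:model}. The two alternatives of Theorem \ref{thm:family} correspond to $d=1$ and $d\geq2$.

\begin{lem}\label{lem:d=1}
If $d=1$, then alternative \textup{(1)} of Theorem \ref{thm:family} holds.
\end{lem}
\begin{proof}
In this case $\Gamma$ is the graph of an isomorphism $\theta\colon X_k\to Y_k$ with $\eta\circ h=\theta\circ\xi$. In particular, $\theta(\xi(0))=\eta(0)$.

Suppose that $X$ has positive genus. Only finitely many isomorphisms send $\xi(0)$ to $\eta(0)$, so $\theta$ is defined over $\CC$. Hence $\eta\circ h_s$ does not depend on $s$. Since $h_{(t,t)}=\id$, it equals $\eta$. If $\psi\in\CC(Y)$ has a pole at $\eta(0)$, then $h_s\in\Aff(\psi\circ\eta)$ for all $s$.

Suppose now that $X$ has genus zero. Identify $X$ and $Y$ with $\PP^1$ so that $\xi(0)=\eta(0)=\infty$. Then $\xi$ and $\eta$ are Laurent series with poles, and $\eta\circ h=\lambda\xi+\mu$ for some $\lambda,\mu\in k$. The left side has coefficients in $\cO(S)$. Comparing leading and constant terms shows that $\lambda,\mu\in\cO(S)$. So $\eta\circ h_s\in\CC\xi+\CC$ for every $s\in S$. Taking $s=(t,t)$ gives $\CC\eta+\CC=\CC\xi+\CC$, and therefore $h_s\in\Aff(\xi)$ for all $s$.
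\end{proof}

Assume from now on that $d\geq2$. Spread out $\Gamma$ and its normalization over a nonempty open set $S^{\circ}\subseteq S$. After shrinking $S^\circ$, each fiber $\Gamma_s\subset X\times Y$ is a correspondence with both degrees equal to $d$, and the normalizations $\widetilde{\Gamma}_s$ form a smooth family. Specializing the $\cO(S)[[z]]$-point $(\xi,\eta\circ h)$ gives
\begin{equation}\label{eq:special}
(\xi,\ \eta\circ h_s)\in\Gamma_s\qquad\text{for all }s\in S^{\circ}(\CC).
\end{equation}

The curve $\Gamma$ is not defined over $\CC$, by Proposition \ref{prop:model}(2). So it contains only finitely many points of $(X\times Y)(\CC)$. Let $C_X\subset X(\CC)$ consist of the first coordinates of these points, together with the points of $X(\CC)$ that are not regular for $\Gamma$. Define $C_Y\subset Y(\CC)$ in the same way from $\Gamma^{\mathrm t}$. For a point $s$ of $S^\circ$ over any algebraically closed extension of $\CC$, put
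\begin{align*}
R_s&=\{\text{points not regular for }\Gamma_s\}\ \cup\ \Gamma_s^{\mathrm t}(C_Y),\\
R_s'&=\{\text{points not regular for }\Gamma_s^{\mathrm t}\}\ \cup\ \Gamma_s(C_X).
\end{align*}
Then $\gamma_s=(\Gamma_s,R_s,R'_s)$ is a marked correspondence.

\begin{lem}\label{lem:generic}
There is a nonempty Zariski open set $V\subseteq S^{\circ}\times S^{\circ}$ such that for all $(s,s')\in V$, the marked correspondence $\gamma_s$ feeds $\gamma_{s'}^{\mathrm t}$, and $\gamma_s^{\mathrm t}$ feeds $\gamma_{s'}$.
\end{lem}
\begin{proof}
Conditions (P1) and (P2) are first-order statements about $(s,s')$ in the language of fields, with parameters in $\CC$. By elimination of quantifiers they define a constructible subset of $S^{\circ}\times S^{\circ}$. It suffices to show that this subset contains the generic point. So let $(s,s')$ be generic, and work over an algebraic closure of $\CC(s,s')$. Let $k_1$ and $k_2$ be the algebraic closures of $\CC(s)$ and $\CC(s')$ in this field. They are linearly disjoint over $\CC$, and each is a copy of $k$. By the definition of the markings,
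\begin{equation}\label{eq:marks}
R'_{s'}\subset Y(k_2)\qquad\text{and}\qquad R'_{s'}\cap Y(\CC)\subseteq C_Y.
\end{equation}
We show that $\gamma_s$ feeds $\gamma_{s'}^{\mathrm t}$. The other assertion follows by exchanging the roles of $X$ and $Y$.

By Proposition \ref{prop:model}(2), the cover $\widetilde{\Gamma}_s\to Y$ has a branch point in $Y(k_1)\setminus Y(\CC)$. This point is not in $Y(k_2)$, so (P2) holds.

Suppose that (P1) fails. Then there are $x\notin R_s$ and distinct points $y_1,y_2\in\Gamma_s(x)\cap R'_{s'}$. Since $x\notin\Gamma_s^{\mathrm t}(C_Y)$, we have $y_1\notin C_Y$. So $y_1\notin Y(\CC)$ by \eqref{eq:marks}. Hence the Zariski closure $W$ of $(y_1,y_2)$ over $\CC$ has positive dimension. The point $(y_1,y_2)$ is defined over $k_2$, so by linear disjointness its closure over $k_1$ is $W_{k_1}$. On the other hand, $x$ is regular for $\Gamma_s$. Therefore $(y_1,y_2)$ lies on $\Sib(\Gamma_s)$, which is defined over $k_1$. It follows that $W_{k_1}\subseteq\Sib(\Gamma_s)$, contradicting Proposition \ref{prop:model}(3).
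\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemma \ref{lem:d=1} we may assume that $d\geq2$. With $V$ as in Lemma \ref{lem:generic}, let
\[
U=\{(s_1,s_2,s_3)\in S^3:(s_i,s_j)\in V\text{ for all }i\neq j\}.
\]
This is a nonempty open set, because $S^3$ is irreducible. Fix a complex point of $U$, and write $h_i=h_{s_i}$ and $\gamma_i=\gamma_{s_i}$. For $i\neq j$, both $(\gamma_i,\gamma_j^{\mathrm t})$ and $(\gamma_i^{\mathrm t},\gamma_j)$ are admissible.

In the free group on three symbols $H_1,H_2,H_3$, the elements $H_3^{-1}H_1$ and $H_3^{-1}H_2$ are part of a basis. Hence a nontrivial word in them reduces to a word
\[
H_{i_n}^{-1}H_{i_{n-1}}\cdots H_{i_2}^{-1}H_{i_1}
\]
with $n\geq2$ even, with alternating exponents, and with $i_j\neq i_{j+1}$ for all $j$. Put $f_0=\id$, and for $1\leq j\leq n$ let $f_j=h_{i_j}\circ f_{j-1}$ if $j$ is odd and $f_j=h_{i_j}^{-1}\circ f_{j-1}$ if $j$ is even. We must show that $f_n\neq\id$.

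Define $x_j=\xi\circ f_j$ for even $j$ and $x_j=\eta\circ f_j$ for odd $j$. These are nonconstant points over $\CC((z))$. By \eqref{eq:special}, they satisfy the hypotheses of Lemma \ref{lem:pingpong} over $\CC$ with respect to $\gamma_{i_1},\gamma_{i_2}^{\mathrm t},\dots,\gamma_{i_{n-1}},\gamma_{i_n}^{\mathrm t}$. Hence $x_n\neq x_0$, and so $f_n\neq\id$.
\end{proof}

\section{Groups without Free Subgroups}\label{sec:main}
\subsection{Solvable Normal Subgroups}
The last ingredient is an elementary fact about formal diffeomorphisms. If $f=z+az^{p+1}+\cdots$ with $a\neq0$ and $p\geq1$, then $p$ is called the \emph{level} of $f$. If also $g=z+bz^{q+1}+\cdots$ has level $q$, then a classical computation gives
\begin{equation}\label{eq:commutator}
f\circ g\circ f^{-1}\circ g^{-1}=z+(p-q)\,ab\,z^{p+q+1}+\cdots.
\end{equation}
So germs of different levels do not commute, and a nontrivial commutator has greater level than either of its entries.

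\begin{lem}\label{lem:normal}
If a subgroup $G$ of $\cA$ has an infinite solvable normal subgroup $N$, then $G$ is metabelian.
\end{lem}
\begin{proof}
Let $G_1$ be the kernel of the homomorphism $G\to\CC^{\times}$ given by $f\mapsto f'(0)$. It suffices to show that $G_1$ is abelian.

Suppose that $N\cap G_1$ is nontrivial, and let $M$ be the last nontrivial term of its derived series. Then $M$ is abelian and normal in $G$. By \eqref{eq:commutator}, all nontrivial elements of $M$ have the same level $p$. The commutator of an element of $G_1$ with an element of $M$ lies in $M$ and cannot have level $p$, so it is trivial. It follows that every nontrivial element of $G_1$ has level $p$. By \eqref{eq:commutator} again, $G_1$ is abelian.

Suppose instead that $N\cap G_1$ is trivial. Then $N$ is central in $G$, and its elements have distinct derivatives at $0$. If $G_1$ had an element of level $p$, then every $f$ commuting with it would satisfy $f'(0)^p=1$. This would make $N$ finite. So $G_1$ is trivial.
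\end{proof}

\subsection{Proof of Main Theorem}
We apply Theorem \ref{thm:family} to products of conjugates of a single family.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $G$ contains no free group of rank two. Call an algebraic family $g$ over $T$ \emph{$G$-dense} if the set of $t\in T$ with $g_t\in G$ is Zariski dense. For such a family, every nonempty open subset of $T^6$ contains a point whose six coordinates all give elements of $G$. So alternative (2) of Theorem \ref{thm:family} is impossible, and alternative (1) holds. In particular, if a $G$-dense family contains the identity, then all of its members lie in a single group $\Aff(\xi)$.

By Lemma \ref{lem:bounded}, there is a $G$-dense family $g$ over some $T$ for which the set
\[
\mathcal{E}=\{g_t:t\in T\}\cap G
\]
is infinite. After composing $g$ with the inverse of one element of $\mathcal{E}$, we may assume that $g_{t_0}=\id$ for some $t_0\in T$. Let $N$ be the normal closure of $\mathcal{E}$ in $G$. Given $c_1,\dots,c_m\in G$, consider the algebraic family over $T^m$ defined by
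\[
(t_1,\dots,t_m)\longmapsto(c_1\,g_{t_1}\,c_1^{-1})\cdots(c_m\,g_{t_m}\,c_m^{-1}).
\]
It is $G$-dense. Setting all but one of the parameters equal to $t_0$, we see that it contains the identity and each set $c_i\,\mathcal{E}\,c_i^{-1}$. Hence these sets lie in a single group $\Aff(\xi)$, which has derived length at most three. Every finitely generated subgroup of $N$ therefore has derived length at most three, and so does $N$. Since $N$ is infinite, Lemma \ref{lem:normal} shows that $G$ is metabelian.

It remains to check the three special cases. In case (1), some degree is attained by uncountably many elements. Case (2) is case (3) with $\psi=z$. In case (3) we have $\CC(\psi\circ f^n)=\CC(\psi)$ for every $n\in\mathbb{Z}$, where $f^n$ denotes the $n$th iterate. So $f^n$ has degree $[\CC(z,\psi):\CC(\psi)]$ over $\CC(\psi)$, and
\[
[\CC(z,f^n):\CC(z)]\leq[\CC(z,\psi):\CC(z)]\cdot[\CC(z,\psi):\CC(\psi)].
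\]
Applying this to $n$ and $-n$ bounds $\deg(f^n)$ independently of $n$. The iterates of $f$ are distinct, so $G$ has infinitely many elements of bounded degree.
\end{proof}

\end{document}
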